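\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}
\newcommand{\tbx}{\mathtt{t}}
\newcommand{\bfe}{\boldsymbol{e}}
\newcommand{\bfb}{\boldsymbol{b}}
\newcommand{\bfx}{\boldsymbol{x}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\begin{document}

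\title[Multistep slash homologies and two-row representations]{Multistep slash homologies and bases of all two-row irreducible representations of the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C30}
\keywords{Modular representation, symmetric group, $p$-complex, slash homology, tilting module, $p$-standard tableau}

\begin{abstract}
Chan and Wong computed the slash homology of the unsigned boundary map of a simplex in characteristic $p$, and found a basis of polytabloids for the irreducible representation $D^{(n-k,k)}$ when $n-2k\leq p-2$. We compute the slash homology of the $p^s$-step boundary map for all $p$ and $s$, and deduce a conjecture of Wildon on generators. We give an explicit basis of polytabloids for every $D^{(n-k,k)}$, with no restriction on $n$, $k$ or $p$. More generally, we give an explicit basis for every submodule and every quotient of a two-row Specht module. We also extend the basis of Chan and Wong to all completely splittable representations.
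\end{abstract}

\maketitle

\section{Introduction}

A $p$-complex is a graded module with a homogeneous endomorphism $\partial$ such that $\partial^p=0$. Such objects go back to Mayer \cite{May}. Khovanov and Qi \cite{KQ} attached to them the \emph{slash homology groups}
\[
H^{/a}:=\Ker(\partial^{a+1})/\big(\Image(\partial^{p-a-1})+\Ker(\partial^a)\big),\qquad 0\leq a\leq p-2 .
\]
The sum of these groups is again a $p$-complex, the \emph{total homology} $H_\bullet$.

Let $\F$ be a field of characteristic $p>0$, and let $\Omega_k$ be the set of $k$-subsets of $\{1,\dots,n\}$. The \emph{$i$-step boundary map} $\varphi^{(i)}:\F\Omega_k\to\F\Omega_{k-i}$ sends a set to the sum of its subsets of size $k-i$. These maps commute with the symmetric group $\Sym_n$. The algebra that they span is generated by the maps $\varphi^{(q)}$ with $q$ a power of $p$, and each of these makes $\F\Omega_\bullet$ a $p$-complex.

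Building on \cite{BJS}, Chan and Wong \cite{CW} determined the slash homology for $q=1$. Wildon \cite{Wil} determined it for $p=q=2$. For $p=2$ and larger $q$, he found the degrees in which it vanishes and conjectured a generator. Our first main result treats all $p$ and $q$.

\begin{theorem*}[Theorems \ref{thm:slash} and \ref{thm:Ybasis}]
Let $q=p^s$ with $s\geq0$. The total homology of $(\F\Omega_\bullet,\varphi^{(q)})$ is isomorphic, as a $p$-complex of $\F\Sym_n$-modules, to
\[
\bigoplus_{a=0}^{p-2}\ \bigoplus_{k:\,|n-2k-aq|<q}\big(\underbrace{Y_{k,a}\xrightarrow{\sim}Y_{k,a}\xrightarrow{\sim}\cdots\xrightarrow{\sim}Y_{k,a}}_{\text{in degrees }k+aq,\ \dots,\ k+q,\ k}\big),
\qquad Y_{k,a}:=\big(D^{(n+r-\kappa,\kappa)}\big)^{\Sym_r}.
\]
Here $r=q-1-|n-2k-aq|$ and $\kappa=\min\{k,n-k-aq\}$, the invariants are taken for the first factor of $\Sym_r\times\Sym_n\leq\Sym_{n+r}$, and $Y_{k,a}=0$ if $\kappa<0$.
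\end{theorem*}

For $q=1$ we have $r=0$, and this is the first main theorem of \cite{CW}. We also find the composition factors and a basis of each $Y_{k,a}$. Wildon's conjecture is Corollary \ref{cor:Wildon}.

\smallskip

The second main theorem of \cite{CW} gives a basis of $D^{(n-k,k)}$, consisting of the polytabloids $\bfe_\tbx$ of Kleshchev's $p$-standard tableaux, provided that $n-2k\leq p-2$. We remove this hypothesis. Write $S_v:=S^{(n-k,k)}$ and $D_v:=D^{(n-k,k)}$, where $v=n-2k+1$. A standard $(n-k,k)$-tableau $\tbx$ determines a path $v_{-1}=0,\,v_0=1,\,v_1,\dots,v_n=v$, where $v_m=v_{m-1}+1$ if $m$ is in the first row and $v_m=v_{m-1}-1$ otherwise. For $j\geq0$, let $\gamma_j$ be the last term of the path that is divisible by $p^j$. Define the \emph{type} of $\tbx$ to be
\[
w(\tbx):=\sum_{j\geq0}|\gamma_j-\gamma_{j+1}| .
\]
We call $\tbx$ \emph{$p$-standard} if $\gamma_j\leq v$ for all $j$. When $v<p$, this says that the path never reaches $p$, which is the condition used in \cite{CW}.

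\begin{theorem*}[Theorem \ref{thm:basis}]
For all $p$ and all $0\leq 2k\leq n$, the images of the $\bfe_\tbx$ with $\tbx$ $p$-standard form a basis of $D^{(n-k,k)}$. More generally, there is an explicit basis $\{\bfx_\tbx\}$ of $S^{(n-k,k)}$, indexed by standard tableaux, such that for every submodule $N$:
\begin{enumerate}
\item the $\bfx_\tbx$ for which $D_{w(\tbx)}$ is a composition factor of $N$ form a basis of $N$;
\item the images of the $\bfe_\tbx$ for the remaining $\tbx$ form a basis of $S^{(n-k,k)}/N$.
\end{enumerate}
\end{theorem*}

Chan and Wong ask whether their basis extends to the other shapes for which Kleshchev \cite{Kl} defined $p$-standard tableaux. Theorem \ref{thm:cs} shows that it does. For these shapes, Bowman, Norton and Simental \cite{BNS} had already constructed a basis with the same index set through quiver Hecke algebras.

Our main tool is the duality between $\Sym_n$ and tilting modules for $SL_2$, which Erdmann \cite{Erd} and Mathieu \cite{Mat} used to compute dimensions of irreducible representations. Discarding the tilting modules above a power of $p$, as we do in Section \ref{sec:slash}, is the idea behind the higher Verlinde categories \cite{BEO}. The dimensions of the homology groups could also be extracted from Wilson's rank formula \cite{Wn}.

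The submodule lattice of $S^{(n-k,k)}$ is known from Kleshchev and Sheth \cite{KS} and, for Temperley--Lieb algebras in mixed characteristic, from Martin, Sen\'ecal and Spencer \cite{MSS}; we do not use it. Bases of cell modules built from tilting modules or $p$-Jones--Wenzl projectors appear in \cite{AST,STWZ,MSS}. What we add is the rule saying which of the classical polytabloids survive in each quotient, together with a projector-free formula for $\bfx_\tbx$. The rule has precedents in characteristic zero, where there is only one family of walls: Welsh \cite{We} announced tableau bases for two-row representations of Hecke algebras at complex roots of unity, and a last-wall condition is used for the partition algebra in \cite{BDE}.

We do not treat $\varphi^{(i)}$ when $i$ is not a power of $p$, and we do not obtain a basis of $D^\lambda$ for arbitrary $\lambda$. Remark \ref{rem:three} shows that our statement on submodules cannot extend to three rows in the form in which we prove it.

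\subsection*{Structure}
Section \ref{sec:prelim} collects the facts that we quote. Section \ref{sec:slash} computes the slash homology. Section \ref{sec:tab} contains the combinatorics of paths. Section \ref{sec:basis} proves the second main theorem and uses it to complete the first. Section \ref{sec:cs} treats completely splittable representations.

\subsection*{Convention and notation}
Maps and permutations act on the left, and $n\geq1$. We write $\iv{a,b}:=\{a,\dots,b\}$ and $\iv{b}:=\iv{1,b}$. The module $\F\Omega_k$ is identified with $M^{(n-k,k)}$ by sending a tabloid $\{\tbx\}$ to its second row. Orthogonal complements refer to the form for which the tabloids are orthonormal. We put $D^\lambda:=S^\lambda/(S^\lambda\cap (S^\lambda)^\perp)$. For $\lambda=(n-k,k)$, this is irreducible unless $p=2$ and $n=2k$, when it is zero.

\section{$p$-complexes and tilting modules}\label{sec:prelim}

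Consider $p$-complexes whose differential has degree $-q$. For a module $Y$ and $a\in\iv{0,p-1}$, let $Y\langle k,a\rangle$ be the $p$-complex with a copy of $Y$ in each of the degrees $k+aq,\dots,k+q,k$, joined by identity maps. Total homology is an additive functor. Directly from the definition, and naturally in $Y$,
\begin{equation}\label{eq:string}
H_\bullet(Y\langle k,a\rangle)=Y\langle k,a\rangle\quad(a\leq p-2),\qquad H_\bullet(Y\langle k,p-1\rangle)=0 .
\end{equation}
In the first case, the copy of $Y$ in degree $k+bq$ is $H^{/b}$.

Let $G$ be the group scheme $SL_2$ over $\F$, and let $V$ be its natural module. We write $X[\mu]$ for a weight space of a $G$-module $X$, and $\varphi^{(i)},\psi^{(i)}$ for the divided powers of the raising and lowering operators. They change weights by $2i$ and $-2i$ respectively. They satisfy $\varphi^{(i)}\varphi^{(j)}=\binom{i+j}{i}\varphi^{(i+j)}$ and the Leibniz rule
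\[
\varphi^{(m)}(x\otimes y)=\sum_{i=0}^m\varphi^{(i)}x\otimes\varphi^{(m-i)}y ,
\]
and likewise for $\psi$. A weight vector is \emph{primitive} if it is killed by $\varphi^{(i)}$ for all $i>0$.

We identify $M=M_n:=\bigoplus_k\F\Omega_k$ with $V^{\otimes n}$, so that $M[n-2k]=\F\Omega_k$. Then $\varphi^{(i)}$ is the $i$-step boundary map and $\psi^{(i)}$ is its adjoint. The tensor product of vectors on disjoint sets of letters is induced by the union of sets, and we write it as $x\cdot y$.

For $v\geq1$, let $\Delta_v$, $\nabla_v$ and $T_v$ be the Weyl, dual Weyl and indecomposable tilting modules of highest weight $v-1$. If $z_0$ is a highest weight vector of $\Delta_v$, then the $\psi^{(i)}z_0$ with $0\leq i<v$ form a basis, and
\begin{equation}\label{eq:Weyl}
\varphi^{(b)}\psi^{(i)}z_0=\binom{v-1-i+b}{b}\psi^{(i-b)}z_0\qquad(b\leq i).
\end{equation}
If $w=\sum_{j=0}^\ell\beta_jp^j$ is a base $p$ expansion with $\beta_\ell\neq0$, put
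\[
\supp(w):=\{\beta_\ell p^\ell\pm\beta_{\ell-1}p^{\ell-1}\pm\dots\pm\beta_0\}.
\]
Let $X^{[j]}$ denote the $j$-th Frobenius twist of $X$. The operators $\psi^{(i)}$ with $0<i<p^j$ act on it as zero.

The following facts are standard. For (1)--(5), see \cite{Do} and \cite[II.4, II.A, II.E]{Ja}; the form of (2) used here is also in \cite{STWZ}. For (6), see \cite{DP}, \cite[17.18]{J} and \cite{Erd,Mat}.

\begin{theorem}\label{thm:facts}
Tensor products of tilting modules, and in particular $M$, are tilting. Moreover, the following hold.
\begin{enumerate}
\item Every primitive vector of weight $v-1$ in a tilting module $T$ is the image of a highest weight vector under some homomorphism $T_v\to T$.
\item $T_w$ has a filtration with factors $\Delta_v$, and one with factors $\nabla_v$, where each $v\in\supp(w)$ occurs once. The space of primitive vectors of weight $v-1$ in $T_w$ has dimension $1$ if $v\in\supp(w)$, and $0$ otherwise.
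\item $T_{p^j}=\Delta_{p^j}$, and $T_{w}^{[j]}\otimes T_{p^j+b}\cong T_{p^jw+b}$ for $w\geq1$ and $0\leq b<p^j$.
\item $T_w$ is projective over the $j$-th Frobenius kernel if and only if $w\geq p^j$. This holds for all summands $T_w$ of $\Delta_{p^j}\otimes T$ with $T$ tilting. Such a $T_w$ is free over the truncated polynomial algebra spanned by the $\varphi^{(i)}$ with $i<p^j$, and likewise for $\psi$.
\item Let $T$ be tilting. Let $O_NT$ be its largest submodule with all weights less than $N$, and let $O^NT$ be the submodule generated by its weight vectors of weight at least $N$. Then $O_NT/O_{N-1}T$ is a direct sum of copies of $\nabla_N$, and $O^NT$ is filtered by modules $\Delta_v$ with $v>N$.
\item The map $\F\Sym_n\to\End_G(M)$ is surjective, and $S_v$ is the space of primitive vectors of weight $v-1$ in $M$. The multiplicity of $T_w$ as a summand of $M$ is $\dim D_w$. If $\varepsilon_w$ is a projection onto one such summand, then $\dim\varepsilon_wN=[N:D_w]$ for every finite-dimensional $\End_G(M)$-module $N$.
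\end{enumerate}
\end{theorem}

\section{The slash homology of the $p^s$-step boundary map}\label{sec:slash}

Fix $q=p^s$, and put $Q:=pq$ and $\partial:=\varphi^{(q)}$. By Lucas' theorem, $\partial^a=a!\,\varphi^{(aq)}$ for $a<p$, and $\partial^p=0$. The same holds for $\psi^{(q)}$. Thus every $G$-module is a $p$-complex, graded by weight.

\begin{lemma}\label{lem:Lucas}
Let $v\leq Q$ and $a<p$. On $\Delta_v$ and on $\nabla_v$, the operators $\varphi^{(aq)}$ and $\psi^{(aq)}$ are isomorphisms between weight spaces whenever source and target are both non-zero.
\end{lemma}
\begin{proof}
By \eqref{eq:Weyl} and duality, the relevant coefficient is $\binom{m}{aq}$ for some $aq\leq m<Q$. By Lucas' theorem it is congruent to $\binom{\lfloor m/q\rfloor}{a}$, which is non-zero modulo $p$.
\end{proof}

To $d\in\iv{0,Q-1}$ we attach the integers
\begin{equation}\label{eq:acr}
a:=\lfloor d/q\rfloor,\qquad c:=(a+1)q,\qquad r:=c-1-d\in\iv{0,q-1}.
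\end{equation}
Define additive functors on $G$-modules by
\begin{gather*}
K_d(X):=\{x\in X[d]\mid\varphi^{(i)}x=0\text{ for all }i>r\},\qquad W_d(X):=\sum_{i>r}\psi^{(i)}X[d+2i],\\
Y_d(X):=K_d(X)/(K_d(X)\cap W_d(X)).
\end{gather*}
Note that $W_d(M)$ is the orthogonal complement of $K_d(M)$ in $M[d]$. So $Y_d(M)$ is obtained from $K_d(M)$ just as $D^\lambda$ is obtained from $S^\lambda$, and it is self-dual.

Since $d+2r=c+r-1$, the triangular decomposition of the hyperalgebra gives
\begin{equation}\label{eq:KW}
K_d(T)=(O_{c+r}T)[d],\qquad W_d(T)=(O^{c+r}T)[d].
\end{equation}
All weights of $O_{c+r}T$ are at least $-(c+r-1)=d-2(c-1)$. Hence
\begin{equation}\label{eq:kill}
\psi^{(i)}K_d(T)=0\qquad\text{for all }i\geq c .
\end{equation}

Call a tilting module \emph{small} if all of its summands $T_w$ have $w<Q$, and \emph{large} if they all have $w\geq Q$.

\begin{lemma}\label{lem:smalllarge}
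Let $d<Q-q$. If $T$ is large, then $H_\bullet(T)=0$ and $Y_d(T)=0$. If $T$ is small, then $Y_d(T)=K_d(T)$.
\end{lemma}
\begin{proof}
A large $T$ is free over $\F[\partial]/(\partial^p)$ by Theorem \ref{thm:facts}(4), so $H_\bullet(T)=0$. It is also free over the algebra generated by $\psi^{(q)}$, so $\Ker\psi^{(c)}=\Image\psi^{(Q-c)}$. As $Q-c\geq q>r$, equation \eqref{eq:kill} gives $K_d(T)\subset W_d(T)$.

Let $T$ be small. Then $O^{c+r}T$ is filtered by modules $\Delta_v$ with $c+r<v<Q$. If $\Delta_v[d]\neq0$, then $v\geq c+r+2$ by parity, so $d-2c=-(c+r+1)$ is a weight of $\Delta_v$. By Lemma \ref{lem:Lucas}, $\psi^{(c)}$ is injective on each $\Delta_v[d]$, and therefore on $W_d(T)$. Now \eqref{eq:kill} gives $K_d(T)\cap W_d(T)=0$.
\end{proof}

For $a\in\iv{0,p-1}$ and $|e|<q$, let $J_{a,e}$ be the $p$-complex with a copy of $\F$ in each of the weights $e-aq,\,e-aq+2q,\dots,e+aq$, joined by identity maps.

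\begin{proposition}\label{prop:Lefschetz}
If $T$ is small, then there is an isomorphism of $p$-complexes
\[
\Phi:\bigoplus_{a=0}^{p-1}\bigoplus_{|e|<q}K_{aq+|e|}(T)\otimes J_{a,e}\longrightarrow T
\]
that commutes with $\End_G(T)$. On the summands with $a=0$ and $e\geq0$, it is the inclusion.
\end{proposition}
\begin{proof}
Put $d=aq+|e|$, so that $r=q-1-|e|$. Let $\vartheta\in G(\F)$ represent the non-trivial element of the Weyl group. On the copy of $K_d(T)$ in weight $e-aq$, define $\Phi$ to be $\psi^{(aq)}$ if $e\geq0$, and $\vartheta$ if $e<0$. The image lies in $(O_{c+r}T)[e-aq]$. It is killed by $\partial^{a+1}$, because $e+(a+2)q\geq c+r+1$. So $\Phi$ extends uniquely to a map of $p$-complexes, and this map commutes with $\End_G(T)$.

Filter the target by the $O_NT$, and the source by the $K_d(O_NT)=(O_{\min\{N,c+r\}}T)[d]$. The map $\Phi$ respects these filtrations. By Theorem \ref{thm:facts}(5), its $N$-th graded piece is a direct sum of copies of the map
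\[
\bigoplus_{(a,e)}\nabla_N[aq+|e|]\otimes J_{a,e}\longrightarrow\nabla_N
\]
given by the same formulas. Here $N<Q$, and the sum is over the pairs with
\[
aq+e\equiv N-1\pmod 2,\qquad aq+|e|\leq N-1<(a+2)q-|e| .
\]
These conditions say exactly that the weights of $J_{a,e}$ form a maximal arithmetic progression of difference $2q$ among the weights of $\nabla_N$. Such progressions partition the weights of $\nabla_N$. By Lemma \ref{lem:Lucas}, each summand maps isomorphically onto the sum of the corresponding weight spaces. Hence $\Phi$ is an isomorphism.
\end{proof}

\begin{theorem}\label{thm:slash}
There is an isomorphism of $p$-complexes of $\F\Sym_n$-modules
\[
H_\bullet(\F\Omega_\bullet,\varphi^{(q)})\cong\bigoplus_{a=0}^{p-2}\ \bigoplus_{k:\,|n-2k-aq|<q}Y_{aq+|n-2k-aq|}(M)\langle k,a\rangle .
\]
Let $d<Q-q$ with $d\equiv n\pmod 2$, and let $D_w\neq0$. Then $[Y_d(M):D_w]$ is zero if $w\geq Q$, and is the number of $v\in\supp(w)$ with $|v-c|\leq r$ if $w<Q$.
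\end{theorem}
\begin{proof}
Write $M=M'\oplus M''$ as a $G$-module, with $M'$ small and $M''$ large. Let $\iota:M'\to M$ and $\rho:M\to M'$ be the inclusion and the projection. If $A$ is an additive functor with $A(M'')=0$, then $A(\iota)$ and $A(\rho)$ are mutually inverse. Under this identification, $\sigma\in\Sym_n$ acts on $A(M')$ through $\rho\sigma\iota\in\End_G(M')$.

By Lemma \ref{lem:smalllarge}, this applies to $A=H_\bullet$ and to $A=Y_d$ for $d<Q-q$, and $Y_d(M')=K_d(M')$. The isomorphism now follows from Proposition \ref{prop:Lefschetz} for $M'$ and from \eqref{eq:string}, since the weight $e+aq$ corresponds to the degree $k$ with $n-2k=e+aq$.

Finally, $[Y_d(M):D_w]=\dim Y_d(T_w)$ by Theorem \ref{thm:facts}(6). This vanishes for $w\geq Q$. For $w<Q$ it equals $\dim(O_{c+r}T_w)[d]$, which counts the $v\in\supp(w)$ with $d<v\leq c+r$.
\end{proof}

\section{Tableaux combinatorics and lattice paths}\label{sec:tab}

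We order finite sets of positive integers by the value of $\sum_{i\in\omega}2^i$. The \emph{leading set} of a non-zero vector of $M$ is the largest set occurring in it. Vectors with distinct leading sets are linearly independent. If $\tbx$ is standard, then $\bfe_\tbx$ has leading set $\{\tbx\}$.

A subset $\omega$ of an interval $I$ defines a path with steps indexed by $I$, which goes down at the elements of $\omega$ and up at the others. Its \emph{depth} is its initial height minus its minimum height. Read $I$ from left to right, and match each $j\in\omega$ with the nearest preceding unmatched $i\notin\omega$, if there is one. The number of unmatched elements of $\omega$ is then the depth. Put
\[
\bfb_\omega:=\prod_{i<j\text{ matched}}(\{j\}-\{i\})\cdot\prod_{j\in\omega\text{ unmatched}}\{j\}.
\]

\begin{lemma}\label{lem:b}
The vector $\bfb_\omega$ has leading set $\omega$, and $\varphi^{(i)}\bfb_\omega=0$ whenever $i$ exceeds the depth.
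\end{lemma}
\begin{proof}
The first claim is clear. The second follows from the Leibniz rule, as each $\{j\}-\{i\}$ is primitive.
\end{proof}

The second rows of standard two-row tableaux are exactly the subsets of $\iv{n}$ of depth $0$. So the vectors $\bfb_{\{\tbx\}}$ form a basis of the Specht module.

\begin{definition}
Let $\tbx$ be a standard tableau with path $v_{-1},\dots,v_n=v$. Let $m_j\in\iv{-1,n}$ be the last index with $p^j\mid v_{m_j}$, so that $\gamma_j=v_{m_j}$. Let $\ell$ be maximal with $\gamma_\ell>0$. The \emph{pieces} of $\tbx$ are the intervals $I_\ell:=\iv{m_\ell}$ and $I_j:=\iv{m_{j+1}+1,m_j}$ for $0\leq j<\ell$.
\end{definition}

After time $m_{j+1}$, the path stays strictly between $\gamma_{j+1}-p^{j+1}$ and $\gamma_{j+1}+p^{j+1}$, and it does not return to $\gamma_{j+1}$. Hence
\begin{equation}\label{eq:digits}
\gamma_j-\gamma_{j+1}=\pm\beta_jp^j\qquad\text{with }\beta_j\in\iv{0,p-1},
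\end{equation}
the piece $I_j$ is empty if $\beta_j=0$, and $\{\tbx\}\cap I_j$ has depth less than $p^{j+1}$ in $I_j$. In particular, $w(\tbx)=\sum_j\beta_jp^j$ is a base $p$ expansion, and $v\in\supp(w(\tbx))$. Also $w(\tbx)\leq n+1$ and $w(\tbx)\equiv n+1\pmod2$.

We have $w(\tbx)=v$ if and only if $\gamma_0\geq\gamma_1\geq\cdots$. Since $|\gamma_j-v|<p^j$, the condition $\gamma_j\leq v$ means that $\gamma_j=p^j\lfloor v/p^j\rfloor$. Therefore
\begin{equation}\label{eq:pstd}
\tbx\text{ is $p$-standard}\iff w(\tbx)=v .
\end{equation}

\begin{lemma}\label{lem:count}
The number of standard tableaux with $v_n=v$ and of type $w$ is $\dim D_w$ if $v\in\supp(w)$, and $0$ otherwise.
\end{lemma}
\begin{proof}
Let $v\in\supp(w)$. The pair $(v,w)$ determines the signs attached to the non-zero digits in \eqref{eq:digits}, and hence all the $\gamma_j$. The paths with these values are exactly the concatenations, for $j=\ell,\dots,0$, of a path from $\gamma_{j+1}$ to $\gamma_j$ that meets no multiple of $p^{j+1}$ after its starting point. The total length is $n+1$.

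By translating and reflecting, we see that the number of choices of given length for the $j$-th path depends only on $\beta_j$. So the required number $g_w$ does not depend on $v\in\supp(w)$. By Theorem \ref{thm:facts}(2) and (6),
\[
\sum_{w:\,v\in\supp(w)}g_w=\dim S_v=\sum_{w:\,v\in\supp(w)}\dim D_w
\]
for every $v$, where $v$ and $w$ range over $n+1,n-1,\dots$. This system is unitriangular, so $g_w=\dim D_w$.
\end{proof}

\begin{example}
Let $p=2$, and consider the shape $(4,2)$, so that $v=3$. The tableaux with second rows $\{2,4\}$, $\{2,5\}$, $\{3,4\}$, $\{3,5\}$ have type $3$ and are $2$-standard. Those with second rows $\{2,6\}$, $\{3,6\}$, $\{4,6\}$, $\{5,6\}$ have type $5$. The one with second row $\{4,5\}$ has $(\gamma_0,\gamma_1,\gamma_2)=(3,2,4)$ and type $7$. These classes account for the composition factors $D^{(4,2)}$, $D^{(5,1)}$ and $D^{(6)}$ of $S^{(4,2)}$.
\end{example}

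\section{Bases of two-row modules and of the slash homology groups}\label{sec:basis}

\subsection{Straightening vectors}

\begin{definition}\label{def:x}
Let $\tbx$ be standard, and let $y_j:=\bfb_{\{\tbx\}\cap I_j}$, formed in the interval $I_j$. Put $x_\ell:=y_\ell$ and
\[
x_j:=\sum_{i\geq0}\psi^{(i)}(x_{j+1})\cdot\varphi^{(i)}(y_j)\qquad(j=\ell-1,\dots,0),
\]
where $\psi^{(i)}$ is computed on the letters $\iv{m_{j+1}}$. Set $\bfx_\tbx:=x_0$.
\end{definition}

For example, let $p=3$ and let $\tbx$ have rows $(1,2,5)$ and $(3,4)$. Then $\bfx_\tbx$ is the sum of all $2$-subsets of $\iv{4}$, which is the straightening relation found for this tableau in \cite{CW}.

Our aim is to show that $\bfx_\tbx$ comes from the tilting module $T_{w(\tbx)}$. In the next two lemmas, $P=p^{j+1}$, $X$ is a tilting module, and $z_0$ is a highest weight vector of $\Delta_P$.

\begin{lemma}\label{lem:prim}
Let $y\in X$ be a weight vector with $\varphi^{(i)}y=0$ for all $i\geq P$. Then $z:=\sum_{i<P}\psi^{(i)}z_0\otimes\varphi^{(i)}y$ is primitive in $\Delta_P\otimes X$.
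\end{lemma}
\begin{proof}
For $l+b<P$, equation \eqref{eq:Weyl} gives
\[
\varphi^{(b)}\psi^{(l+b)}z_0=\binom{P-1-l}{b}\psi^{(l)}z_0=(-1)^b\binom{l+b}{b}\psi^{(l)}z_0 .
\]
Let $m>0$. The coefficient of $\psi^{(l)}z_0$ in $\varphi^{(m)}z$ is a multiple of $\varphi^{(l+m)}y$, so it vanishes if $l+m\geq P$. Otherwise the multiple is
\[
\sum_{b=0}^m(-1)^b\binom{l+b}{b}\binom{l+m}{l+b}=\binom{l+m}{m}\sum_{b=0}^m(-1)^b\binom mb=0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:factor}
Let $b=\beta p^j$ with $0<\beta<p$. Every primitive vector $z\in\Delta_P\otimes X$ of weight $P\pm b-1$ is the image of a primitive vector under some homomorphism $T_{P+b}\to\Delta_P\otimes X$.
\end{lemma}
\begin{proof}
For the plus sign, this is Theorem \ref{thm:facts}(1). For the minus sign, fix a non-zero primitive vector $h\in T_{P+b}$ of weight $P-b-1$. It is enough to show that each component of $z$ in an indecomposable summand is an image of $h$. So assume that $0\neq z\in T_w$, where $w=Pw'+b'$ with $0\leq b'<P$. Here $w'\geq1$ by Theorem \ref{thm:facts}(4).

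Since $P-b\in\supp(w)$, we can write $P-b=Pv'+\delta$, where $v'\in\supp(w')$ and $\delta$ is obtained by attaching signs to the digits of $b'$. As $v'\geq1$ and $|\delta|<P$, we get $v'=1$ and $\delta=-b$. The lowest non-zero digit of $b'$ is in the position given by the $p$-adic valuation of $\delta$, which is $j$. Hence $b'=b$.

Thus $T_w\cong T_{w'}^{[j+1]}\otimes T_{P+b}$. Because $1\in\supp(w')$, the module $T_{w'}$ contains a non-zero primitive vector $h'$ of weight $0$, and such a vector is $G$-invariant. The homomorphism $T_{P+b}\to T_w$, $y\mapsto h'\otimes y$, sends $h$ to a non-zero primitive vector of the same weight as $z$. By Theorem \ref{thm:facts}(2), $z$ is a multiple of this vector.
\end{proof}

\begin{proposition}\label{prop:x}
The vector $\bfx_\tbx$ has leading set $\{\tbx\}$. It is the image of a primitive vector under some homomorphism $T_{w(\tbx)}\to M$. In particular, it lies in the Specht module.
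\end{proposition}
\begin{proof}
Put $w_j:=\sum_{i\geq j}\beta_ip^i$. We show by downward induction on $j$ that $x_j$ has leading set $\{\tbx\}\cap\iv{m_j}$, and that it is the image of a primitive vector of weight $\gamma_j-1$ under a homomorphism $T_{w_j}\to M_{m_j}$. For $j=\ell$ we have depth $0$ and $w_\ell=\gamma_\ell$, so this follows from Lemma \ref{lem:b} and Theorem \ref{thm:facts}(1).

Let $j<\ell$. If $\beta_j=0$, then $x_j=x_{j+1}$ and there is nothing to prove. So assume that $b:=\beta_jp^j\neq0$. For $i>0$, each set occurring in $\varphi^{(i)}y_j$ is a proper subset of one occurring in $y_j$. Since $I_j$ consists of the largest letters of $\iv{m_j}$, the leading set of $x_j$ is that of $x_{j+1}\cdot y_j$, as required.

Put $P=p^{j+1}$ and $w_{j+1}=Pw'$, and identify $T_{w_{j+1}}$ with $T_{w'}^{[j+1]}\otimes\Delta_P$. By \eqref{eq:digits} we have $\gamma_{j+1}/P\in\supp(w')$. So the primitive vectors of weight $\gamma_{j+1}-1$ in $T_{w_{j+1}}$ have the form $h'\otimes z_0$ with $h'$ primitive. By induction, $x_{j+1}=g(h'\otimes z_0)$ for some such $h'$ and some $g:T_{w_{j+1}}\to M_{m_{j+1}}$.

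Let $X=V^{\otimes|I_j|}$, on the letters $I_j$. The vector $y_j\in X$ has weight $\pm b$, and it is killed by $\varphi^{(i)}$ for $i\geq P$ by Lemma \ref{lem:b}. By Lemmas \ref{lem:prim} and \ref{lem:factor},
\[
\sum_{i<P}\psi^{(i)}z_0\otimes\varphi^{(i)}y_j=f(h)
\]
for some $f:T_{P+b}\to\Delta_P\otimes X$ and some primitive $h$. Consider the composite
\[
T_{w_j}\cong T_{w'}^{[j+1]}\otimes T_{P+b}\xrightarrow{1\otimes f}T_{w'}^{[j+1]}\otimes\Delta_P\otimes X\xrightarrow{g\otimes1}M_{m_j}.
\]
For $i<P$ we have $h'\otimes\psi^{(i)}z_0=\psi^{(i)}(h'\otimes z_0)$. Hence the composite sends the primitive vector $h'\otimes h$ to $x_j$.
\end{proof}

\subsection{Proof of the second main theorem}

\begin{theorem}\label{thm:basis}
Let $N$ be a submodule of $S_v$. Let $\mathcal{T}(N)$ be the set of standard tableaux $\tbx$ with $v_n=v$ such that $D_{w(\tbx)}$ is a composition factor of $N$.
\begin{enumerate}
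\item The set $\{\bfx_\tbx\mid\tbx\in\mathcal{T}(N)\}$ is a basis of $N$.
\item The images of the $\bfe_\tbx$ with $\tbx\notin\mathcal{T}(N)$ form a basis of $S_v/N$.
\item The images of the $\bfe_\tbx$ with $\tbx$ $p$-standard form a basis of $D_v$. The $\bfx_\tbx$ with $\tbx$ not $p$-standard form a basis of $S_v\cap S_v^\perp$.
\end{enumerate}
In (2) and (3), one may replace $\bfe_\tbx$ by any element of $S_v$ with leading set $\{\tbx\}$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:facts}(6), $N$ is stable under $\End_G(M)$. Let $D_w$ be a composition factor of $N$. Then $\varepsilon_wN$ is a non-zero space of primitive vectors of weight $v-1$ in a summand $T_w$ of $M$. By Theorem \ref{thm:facts}(2), we get $v\in\supp(w)$ and $[N:D_w]=1$, and $N$ contains all primitive vectors of this weight in this summand.

Every homomorphism $T_w\to M$ extends to an endomorphism of $M$. So Proposition \ref{prop:x} shows that $\bfx_\tbx\in N$ whenever $w(\tbx)=w$. The vectors $\bfx_\tbx$ with $\tbx\in\mathcal{T}(N)$ therefore lie in $N$. They have distinct leading sets, and by Lemma \ref{lem:count} their number is $\sum_{[N:D_w]=1}\dim D_w=\dim N$. This proves (1).

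Adjoin to these vectors one element of $S_v$ with leading set $\{\tbx\}$ for each $\tbx\notin\mathcal{T}(N)$. We obtain $\dim S_v$ vectors with distinct leading sets, which proves (2).

By Lemma \ref{lem:count} and Theorem \ref{thm:facts}, every $D_{w(\tbx)}$ is non-zero and occurs exactly once in $S_v$. Hence $\mathcal{T}(S_v\cap S_v^\perp)$ consists of the $\tbx$ with $w(\tbx)\neq v$, and (3) follows from \eqref{eq:pstd}.
\end{proof}

\begin{remark}\label{rem:three}
For three-row shapes, a basis with distinct leading tabloids that contains a basis of every submodule need not exist. Indeed, $\Sym_n$ is transitive on tabloids, so every non-zero submodule of $M^\lambda$ has an element involving the largest tabloid, for any total order. Such a basis therefore cannot exist if $S^\lambda$ is decomposable, as $S^{(5,1,1)}$ is for $p=2$ \cite[23.10]{J}.
\end{remark}

\subsection{Bases of the slash homology groups}

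We return to the notation \eqref{eq:acr}, with $d<Q-q$ and $d=n-2\kappa$ for an integer $\kappa\geq0$. Write $K_d:=K_d(M)$ and $Y_d:=Y_d(M)$. For $d=aq+|n-2k-aq|$, the numbers $r$ and $\kappa$ are those of the introduction. So the next theorem completes the proof of the first main theorem.

\begin{theorem}\label{thm:Ybasis}
The $\bfb_\omega$, for $\omega\in\Omega_\kappa$ of depth at most $r$, form a basis of $K_d$. The images of those whose path, started at height $r+1$, stays in $\iv{Q-1}$ form a basis of $Y_d$. Moreover,
\[
Y_d\cong\big(D^{(n+r-\kappa,\kappa)}\big)^{\Sym_r},\qquad\dim Y_d=\sum_{j\in\Z}\left(\binom{n}{\kappa+jQ}-\binom{n}{\kappa-r-1+jQ}\right).
\]
\end{theorem}
\begin{proof}
By the reflection principle, the number of $n$-step paths with $k$ down steps that start at $h$, end in $\iv{Q-1}$ and stay in $\iv{Q-1}$ is
\begin{equation}\label{eq:refl}
\sum_{j\in\Z}\left(\binom n{k+jQ}-\binom n{k-h+jQ}\right).
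\end{equation}
If the upper bound is dropped, only the term $j=0$ remains.

\underline{The basis of $K_d$.} By \eqref{eq:KW}, and since $\nabla_v$ occurs $\dim S_v$ times in $M$,
\[
\dim K_d=\sum_{i=0}^r\dim S_{d+1+2i}=\binom n\kappa-\binom n{\kappa-r-1}.
\]
This is the number of $\omega\in\Omega_\kappa$ of depth at most $r$. Now apply Lemma \ref{lem:b}.

\underline{The dimension of $Y_d$.} A tableau has type less than $Q$ if and only if $\gamma_{s+1}=0$, that is, if and only if its path never reaches $Q$. By Theorem \ref{thm:slash} and Lemma \ref{lem:count}, $\dim Y_d$ is therefore the number of $n$-step paths in $\iv{Q-1}$ from $1$ to one of $d+1,d+3,\dots,d+2r+1$. The corresponding sums \eqref{eq:refl}, with $h=1$ and $k=\kappa,\dots,\kappa-r$, telescope to the stated formula. By \eqref{eq:refl} with $h=r+1$, this is also the size of the proposed basis.

\underline{A surjection onto $Y_d$.} Let $\lambda=(n+r-\kappa,\kappa)$. The paths of standard $\lambda$-tableaux end at $d+r+1=c$. Define $\pi:M_{n+r}\to M_n$ by killing the sets that meet $\iv r$ and subtracting $r$ from the elements of the others. This map is $\Sym_r$-invariant and $\Sym_n$-equivariant.

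Let $\tbx$ be a standard $\lambda$-tableau. If $\{\tbx\}$ meets $\iv r$, then $\bfb_{\{\tbx\}}$ has the factor $\{j\}-\{j-1\}$, where $j=\min\{\tbx\}\leq r$, and so $\pi\bfb_{\{\tbx\}}=0$. Otherwise $\pi\bfb_{\{\tbx\}}=\bfb_\omega$ with $\omega=\pi\{\tbx\}$, and the sets $\omega$ that arise are exactly those of depth at most $r$. Thus $\pi(S^\lambda)=K_d$.

Since $q\mid c$ and $c<Q$, a tableau $\tbx$ is $p$-standard if its path never reaches $Q$. Otherwise $w(\tbx)\geq Q$. In the latter case, $\bfx_\tbx$ comes from a primitive vector in a large tilting module. By Theorem \ref{thm:facts}(4), we then have $\bfx_\tbx\in\Image\varphi^{(Q-1)}$. The Leibniz rule gives
\[
\pi\bfx_\tbx\in\sum_{l=0}^r\varphi^{(Q-1-l)}M_n .
\]
As $Q-1-r\geq c$, this space is orthogonal to $K_d$ by \eqref{eq:kill}. By Theorem \ref{thm:basis}(3), $\pi$ therefore induces a surjection from the coinvariants $(D^\lambda)_{\Sym_r}$ onto $Y_d$.

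\underline{The surjection is bijective.} By Theorem \ref{thm:basis}(3), $D^\lambda$ is spanned by the images of the $\bfb_{\{\tbx\}}$ whose paths stay below $Q$. Suppose that $j=\min\{\tbx\}\leq r$, and write $\bfb_{\{\tbx\}}=(\{j\}-\{j-1\})\cdot y$. Since $c>r\geq2$, there is an unmatched letter $l$. The vector $u:=(\{j\}-\{l\})\cdot y$ is primitive, so it lies in $S^\lambda$, and $\bfb_{\{\tbx\}}=u-(j-1,j)u$. Hence $\bfb_{\{\tbx\}}$ vanishes in the coinvariants.

The remaining $\bfb_{\{\tbx\}}$ span the coinvariants, and $\pi$ maps them to the proposed basis. Their number is $\dim Y_d$. So the surjection is bijective, and the proposed basis is a basis. Finally, $Y_d$ and $D^\lambda$ are self-dual, so $Y_d$ is also isomorphic to the invariants.
\end{proof}

\begin{example}
Let $n=12$ and $p=q=3$. The total homology is the sum of the following:
\begin{itemize}
\item $D^{(7,5)}$, of dimension $297$, in each of the degrees $5$ and $7$;
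\item $(D^{(8,6)})^{\Sym_2}$, of dimension $703$, in degree $6$;
\item two complexes $Y\xrightarrow{\sim}Y$, in degrees $7,4$ and $8,5$, where $Y$ is the restriction of $D^{(9,4)}$ to $\Sym_{12}$ and has dimension $417$.
\end{itemize}
For $p=q=2$ and $n=2m$, we obtain the restriction of $D^{(m+1,m)}$ to $\Sym_{2m}$ in degree $m$, in agreement with \cite[Theorem 1.1]{Wil}.
\end{example}

We can now prove the conjecture on generators from \cite[Section 7]{Wil}.

\begin{corollary}\label{cor:Wildon}
Let $p=2$, $q=2^s$ and $2k\leq n$, and put $l=\max\{0,k-q+1\}$. The homology of $(\F\Omega_\bullet,\varphi^{(q)})$ in degree $k$ is generated as an $\F\Sym_n$-module by the class of
\[
u:=\prod_{i=1}^{l}\big(\{2i-1\}+\{2i\}\big)\cdot\prod_{i=l+1}^k\{2i\}.
\]
\end{corollary}
\begin{proof}
The vector $u$ is a cycle by the Leibniz rule. Put $d=n-2k$. If $d\geq q$, the homology is zero by Theorem \ref{thm:slash}. Otherwise, Proposition \ref{prop:Lefschetz} for $M'$ shows that every homology class is represented by an element of $K_d$. By Theorem \ref{thm:Ybasis}, $K_d$ is spanned by vectors $\bfb_\omega$ of depth at most $q-1$, and these have at least $l$ binomial factors. Expanding all but $l$ of the factors writes $\bfb_\omega$ as a sum of $\Sym_n$-translates of $u$.
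\end{proof}

\section{Completely splittable representations}\label{sec:cs}

Let $\lambda$ be a partition of $n$ with $h$ rows, where $2\leq h<p$ and $\lambda_1-\lambda_h\leq p-h$. Together with $(n)$, these partitions label the completely splittable irreducible representations \cite{Kl}. Call a standard $\lambda$-tableau \emph{$p$-standard} if $\tbx_{h,j}<\tbx_{1,j+p-h}$ whenever $j+p-h\leq\lambda_1$. Note that the box $(h,j)$ then exists.

Suppose that $\tbx$ is $p$-standard, and let $(i,j)$ and $(i',j')$ be boxes with $i>i'$ and $(i-i')+(j'-j)\geq p-1$. Then $j'\geq j+p-h$, so
\begin{equation}\label{eq:far}
\tbx_{i,j}\leq\tbx_{h,j}<\tbx_{1,j+p-h}\leq\tbx_{i',j'} .
\end{equation}
Kleshchev's definition asks for $\tbx_{i,j}<\tbx_{i',j'}$ whenever this distance equals $p-1$, so it is equivalent to ours. By \cite[Corollary 2.4]{Kl}, the number of $p$-standard $\lambda$-tableaux is $\dim D^\lambda$.

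\begin{theorem}\label{thm:cs}
The images of the $\bfe_\tbx$, for $\tbx$ a $p$-standard $\lambda$-tableau, form a basis of $D^\lambda$.
\end{theorem}
\begin{proof}
It suffices to show that the Gram determinant of these polytabloids, computed over $\Z$, is prime to $p$.

Let $\tbx{\downarrow}m$ be the shape formed by the entries $1,\dots,m$ of $\tbx$. Write $\mathtt u\unlhd\tbx$ if $\tbx{\downarrow}m$ dominates $\mathtt u{\downarrow}m$ for all $m$. A standard tableau is $p$-standard if and only if $\mu_1-\mu_h\leq p-h$ for every $\mu=\tbx{\downarrow}m$. Going down in the dominance order cannot increase $\mu_1$ or decrease $\mu_h$. So the $p$-standard tableaux form a lower set for $\unlhd$.

We work over $\mathbb R$ with Young's orthonormal basis $\{f_\tbx\}$ of $S^\lambda$ \cite[Chapter 25]{J}. For $\sigma_i=(i,i+1)$, we have
\[
\sigma_if_\tbx=\rho^{-1}f_\tbx+\sqrt{1-\rho^{-2}}\,f_{\sigma_i\tbx}.
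\]
Here $\rho$ is the content of the box of $i+1$ minus that of the box of $i$, and the last term is absent if $\sigma_i\tbx$ is not standard. Let $\tbx_0$ be the tableau filled in order down the columns, and let $C$ be its column group. The sign representation of $C$ occurs once in $S^\lambda$, so $\bfe_{\tbx_0}=\pm\sqrt{|C|}\,f_{\tbx_0}$.

Let $\tbx$ be $p$-standard, and write $\tbx=\sigma_{i_L}\cdots\sigma_{i_1}\tbx_0$ with a reduced word. The intermediate tableaux are standard. By Ehresmann's theorem \cite[Theorem 3.8]{Ms}, applied to the transposed tableaux, every standard $\mathtt u$ obtained from $\tbx_0$ by a proper subword satisfies $\mathtt u\lhd\tbx$. Hence
\[
\bfe_\tbx\in\theta_\tbx f_\tbx+\sum_{\mathtt u\lhd\tbx}\mathbb Rf_{\mathtt u},\qquad\theta_\tbx^2=|C|\prod_{l=1}^L(1-\rho_l^{-2}),
\]
where $\rho_l$ is the value of $\rho$ at the $l$-th step. Since the $p$-standard tableaux form a lower set, the Gram determinant is $\prod_\tbx\theta_\tbx^2$.

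The $l$-th step exchanges two entries, and the tableaux before and after it are both $p$-standard. The two boxes lie in different rows and columns, so $|\rho_l|\geq2$. Their entries occur in both orders, so $|\rho_l|\leq p-2$ by \eqref{eq:far}. Thus $1-\rho_l^{-2}$ is a $p$-adic unit. So is $|C|$, because $h<p$.
\end{proof}

\end{document}
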